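\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\wa{\widetilde{\alpha}}
\def\wV{\widetilde{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Minimal exponents, initial forms, and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial in $n$ variables with multiplicity $d\geq 2$ at the origin and initial form $f_d$. We prove the sharp inequality
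$\wa_0(f)\leq \big(n+\wa_0(f_d)\big)/(d+1)$ between minimal exponents, and its analogue for arbitrary weights, with no assumption on the singular loci. This determines when the multiplicity bound and the Newton polyhedron bound for the minimal exponent are attained. It also shows that the degree $d$ hypersurfaces in $\P^{n-1}$ with minimal exponent at least $n/d$ form a union of GIT equivalence classes. By the same method, $A_X(v)\geq\wa(f)\cdot v(f)$ for every Rees valuation $v$ of an ideal $I$ with $v(I)<v(f)$. In particular, the Cluckers--Musta\c{t}\u{a} inequality $\wa(f)\geq\lct(f,J_f^2)$ is an equality when this threshold is computed by a Rees valuation of $J_f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex algebraic variety of dimension $n$ and let $f\in\cO_X(X)$ be nonzero. The \emph{minimal exponent} $\wa(f)$ is the smallest root of $b_f(-s)/(1-s)$, where $b_f$ is the Bernstein--Sato polynomial of $f$. We write $\wa_P(f)$ for its local version at $P$. One has $\lct(f)=\min\{\wa(f),1\}$, and $\wa(f)>1$ exactly when $f$ defines a hypersurface with rational singularities (see \cite{Kollar} and \cite{Saito-B}).

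The log canonical threshold is easy to bound from above, since $A_X(v)\geq\lct(f)\cdot v(f)$ for every divisorial valuation $v$ with log discrepancy $A_X(v)$. For the minimal exponent this inequality fails as soon as $\wa(f)>1$. Birational methods give lower bounds instead, such as \cite[Corollary~D]{MP} and the theorem of Cluckers and Musta\c{t}\u{a} \cite{CM} that
\begin{equation}\label{eq_CM}
\wa(f)\geq\lct(f,J_f^2),
\end{equation}
where $J_f$ is the Jacobian ideal. As Musta\c{t}\u{a} points out in \cite{Mustata}, the available upper bounds are $\wa_P(f)\leq n/d$ at a point of multiplicity $d\geq 2$ \cite[Theorem~E]{MP} and its weighted form \cite[Proposition~2.1]{CDM}. We prove two upper bounds that go beyond these.

For the first, let $f\in\C[x_1,\ldots,x_n]$ and give $x_i$ the weight $w_i\in\Z_{\geq 0}$. Put $|w|=\sum_iw_i$, and let $f_w$ be the sum of the terms of $f$ of lowest weighted degree.

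\begin{thm}\label{thmA}
Suppose that $f\neq 0$ has multiplicity at least $2$ at the origin and that $f_w$ has weighted degree $N>0$. If $b$ is a positive integer and all the other terms of $f$ have weighted degree at least $N+b$, then
$$\wa_0(f)\leq\frac{|w|+b\cdot\wa_0(f_w)}{N+b}.$$
\end{thm}

The singular loci of $f$ and $f_w$ may have any dimension, and $f_w$ need not be reduced. The bound is sharp (see Section~\ref{examples}). When $\wa_0(f)\leq 1$, it follows from a computation with one valuation, so the content of the theorem is the case of rational singularities. Expressions of this shape are familiar from Saito's proof of Steenbrink's conjecture \cite{Saito-St}, which concerns perturbations of a function with one-dimensional critical locus.

For the usual grading, the theorem says that the singularities of $f$ control those of its tangent cone:
$$\wa_0(f_d)\geq (d+1)\,\wa_0(f)-n.$$
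For instance, the tangent cone has rational singularities if $\wa_0(f)>(n+1)/(d+1)$. Semicontinuity gives only the inequality $\wa_0(f_d)\leq\wa_0(f)$, in the other direction. We deduce the equality cases of the known upper bounds.

\begin{cor}\label{corB}
Let $f$, $w$, and $N$ be as in Theorem~\ref{thmA}.
\begin{enumerate}
\item[i)] We have $\wa_0(f)=|w|/N$ if and only if $\wa_0(f_w)=|w|/N$.
\item[ii)] If $f$ has multiplicity $d$ at the origin, then $\wa_0(f)=n/d$ if and only if its projectivized tangent cone has minimal exponent at least $n/d$.
\item[iii)] Let $(t_0,\ldots,t_0)$ be the point where the diagonal meets the boundary of the Newton polyhedron of $f$. Let $f_\tau$ be the part of $f$ on the smallest face $\tau$ containing this point. Then $\wa_0(f)=1/t_0$ if and only if $\wa_0(f_\tau)=1/t_0$.
\end{enumerate}
\end{cor}

Park \cite{Park} proved that a degree $d$ hypersurface in $\P^{n-1}$ with minimal exponent at least $n/d$ is GIT semistable. He conjectured that in the Calabi--Yau type case the period map extends over the locus of such hypersurfaces. We show that this locus descends to the GIT quotient.

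\begin{cor}\label{corC}
Let $H$ and $H'$ be GIT equivalent semistable hypersurfaces of degree $d\geq 2$ in $\P^{n-1}$. If $\wa(H)\geq n/d$, then $\wa(H')\geq n/d$.
\end{cor}

The second upper bound applies to valuations that need not be monomial.

\begin{thm}\label{thmD}
Let $X$ be smooth and affine, let $f\in\cO_X(X)$ be nonzero and define a singular hypersurface, and let $v$ be a divisorial valuation on $X$. Suppose that
$$df=\sum_{i=1}^r a_i\,dh_i,$$
where $h_i\in\cO_X(X)$ and the $a_i$ are rational functions with $v(a_i)>0$. Then
$$A_X(v)\geq\wa(f)\cdot\min\{v(f),v(a_1h_1),\ldots,v(a_rh_r)\}.$$
\end{thm}

Recall that the \emph{Rees valuations} of an ideal $I$ are given by the components of the divisor that $I$ defines on its normalized blow-up.

\begin{cor}\label{corE}
Let $X$ and $f$ be as in Theorem~\ref{thmD}.
\begin{enumerate}
\item[i)] If $v$ is a Rees valuation of an ideal $I$ and $v(I)<v(f)$, then $A_X(v)\geq\wa(f)\cdot v(f)$.
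\item[ii)] If $\lct(f,J_f^2)$ is computed by a Rees valuation of $J_f$, then $\wa(f)=\lct(f,J_f^2)$.
\end{enumerate}
\end{cor}

The inequality $v(I)<v(f)$ in i) has to be strict, as one sees by taking $I=(f)$. These results do not give a valuative formula for every minimal exponent. Nor do they settle the question in \cite{CM} whether $\wa(f)$ equals the motivic oscillation index.

Both theorems come from a pull-back property of Hodge ideals. The Hodge filtration is not preserved by birational pull-back. However, its top piece modulo derivatives of the lower pieces is a cohomology group of logarithmic forms, and such forms do pull back. On an affine model, the resulting class lifts to a section of the Hodge filtration, and the derivatives that were discarded vanish along the singular locus. This is related to the theorem of Chen and Dirks \cite{CD} on Hodge filtrations and $V$-filtrations along smooth subvarieties, which suggested the argument, and to the birational description of the minimal exponent by Chen and Musta\c{t}\u{a} \cite{ChenM}. Neither result is used in the proofs.

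Section~\ref{pullback} contains the pull-back property. Theorem~\ref{thmA} and its corollaries are proved in Section~\ref{initial}, and Theorem~\ref{thmD} and Corollary~\ref{corE} in Section~\ref{valuations}. Section~\ref{examples} gives two examples.

\section{A pull-back property of Hodge ideals}\label{pullback}

We begin with the facts that we need from \cite{MPQ} and \cite{MP}. Let $U$ be a smooth variety of dimension $m$, let $G\in\cO_U(U)$ be nonzero, and let $\beta\in\Q_{>0}$. Put $D=\beta\dv(G)$ and let $Z$ be the reduced divisor supporting $D$. The $\cD_U$-module $\cM_U=\cO_U[1/G]\,G^{-\beta}$ is a filtered direct summand of a $\cD_U$-module underlying a mixed Hodge module. The \emph{Hodge ideals} of $D$ are defined by
$$F_p\cM_U=I_p(D)\cdot\cO_U(pZ)\cdot G^{-\beta}.$$
They have the following properties.
\begin{enumerate}
\item[(H1)] If $\dv(G)$ is reduced and $\beta\leq 1$, then $I_p(D)=\cO_U$ if and only if $\wa(G)\geq p+\beta$ \cite[Corollary~C]{MP}.
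\item[(H2)] If $Z$ is smooth, then $I_p(D)=\cO_U(Z-\lceil D\rceil)$ \cite{MPQ}.
\item[(H3)] If $D_1$ and $D_2$ have no common component, then $I_p(D_1+D_2)\subseteq I_p(D_1)\cdot I_p(D_2)$ \cite[Theorem~15.1]{MPQ}.
\item[(H4)] If $S\not\subseteq Z$ is a smooth hypersurface and $Z\vert_S$ is reduced, then $I_p(D\vert_S)\subseteq I_p(D)\cdot\cO_S$ \cite[Theorem~13.1]{MPQ}.
\end{enumerate}
We also use that local minimal exponents are lower semicontinuous in families and do not increase on restriction to a smooth hypersurface \cite[Theorem~E]{MP}.

Let $\mu\colon\widetilde U\to U$ be a projective log resolution of $(U,Z)$ that is an isomorphism over $U\smallsetminus Z$. Put $E=(\mu^*Z)_{\rm red}$ and
$$\cL=\cO_{\widetilde U}(-\lceil\mu^*D\rceil)\cdot G^{-\beta}.$$
The logarithmic de Rham complex of $\cL$ is filtered quasi-isomorphic to the de Rham complex of $\cM_{\widetilde U}$, and the filtered direct image of $\cM_{\widetilde U}$ is $\cM_U$ (see \cite[\S3.11]{Saito-MHM} and \cite[Theorem~8.1]{MPQ}). The graded de Rham complex commutes with projective direct images \cite[\S2.3.7]{Saito-MHP}, hence
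$${\rm Gr}^F_{p-m}{\rm DR}(\cM_U)\simeq {\mathbf R}\mu_*\big(\Omega^{m-p}_{\widetilde U}(\log E)\otimes\cL\big)[p].$$
Taking cohomology in degree $0$ gives
\begin{equation}\label{eq_DR}
\omega_U\otimes\frac{F_p\cM_U}{F_1\cD_U\cdot F_{p-1}\cM_U}\simeq R^p\mu_*\big(\Omega^{m-p}_{\widetilde U}(\log E)\otimes\cL\big).
\end{equation}
The morphisms of complexes that give this isomorphism are canonical once $\mu$ is fixed. In particular, (\ref{eq_DR}) is compatible with \'etale base change.

\begin{prop}\label{key}
Let $\rho\colon B\to U$ be a morphism of smooth affine varieties of dimension $m$. Let $t\in\cO_B(B)$ define a smooth irreducible divisor $B_0$. Suppose that there are nowhere vanishing $m$-forms $\omega$ on $U$ and $\eta$ on $B$ such that
$$\rho^*\omega=t^A\eta.$$
Let $G\in\cO_U(U)$ be nonzero and write $G\circ\rho=t^Mg$, with $g$ not divisible by $t$. Assume that $M>0$ and that $\wa(G)\geq\alpha=p+\beta$, where $p\geq 1$ is an integer and $\beta\in(0,1]\cap\Q$. Put
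$$e=A+p+1-\lceil M\alpha\rceil.$$
Then there is a global section $a$ of $I_p\big(\beta\dv(g)\big)$ that agrees with $t^e$ at every point of $B\smallsetminus B_0$ lying over a singular point of $\dv(G)$.
\end{prop}

\begin{proof}
The morphism $\rho$ is \'etale on $B^\circ=B\smallsetminus B_0$. Since $\wa(G)>1$, the divisor $\dv(G)$ is reduced, and therefore so is $\dv(g)$. Let $\cM_B$ be the filtered module attached to $G\circ\rho$ and $\beta$.

Fix $\mu$ as above. The variety $\widetilde U\times_UB^\circ$ is smooth and the inverse image of $Z$ on it has simple normal crossings. We take its closure in $\widetilde U\times_UB$, and then a log resolution that does not change this open set. The result is a projective log resolution $\mu_B\colon\widetilde B\to B$ of $\dv(G\circ\rho)$, with a morphism $\widetilde\rho\colon\widetilde B\to\widetilde U$ over $\rho$. Over $B^\circ$, the morphism $\mu_B$ is the base change of $\mu$. Since $M>0$, it is an isomorphism away from $\dv(G\circ\rho)$.

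Let $E_B$ and $\cL_B$ be the analogues of $E$ and $\cL$ on $\widetilde B$. Logarithmic forms pull back to logarithmic forms. Moreover, $\widetilde\rho^{\,*}\cL\subseteq\cL_B$, because $\widetilde\rho^{\,*}\lceil\mu^*D\rceil\geq\lceil\widetilde\rho^{\,*}\mu^*D\rceil$. We thus have a pull-back map
\begin{equation}\label{eq_pull}
H^p\big(\widetilde U,\Omega^{m-p}_{\widetilde U}(\log E)\otimes\cL\big)\longrightarrow H^p\big(\widetilde B,\Omega^{m-p}_{\widetilde B}(\log E_B)\otimes\cL_B\big).
\end{equation}

By (H1), $\sigma=\omega\otimes G^{-\alpha}$ is a section of $\omega_U\otimes F_p\cM_U$. We apply (\ref{eq_DR}) on $U$, then (\ref{eq_pull}), and then (\ref{eq_DR}) on $B$. This gives a global section of
$$\omega_B\otimes \big(F_p\cM_B/F_1\cD_B\cdot F_{p-1}\cM_B\big).$$
Since $B$ is affine, it lifts to a global section $\sigma'$ of $\omega_B\otimes F_p\cM_B$. By compatibility with \'etale base change, $\sigma'$ and $\rho^*\sigma$ have the same class over $B^\circ$.

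On $B^\circ$ we have $F_{p-1}\cM_B\subseteq\cO_B\cdot (G\circ\rho)^{1-\alpha}$, and hence
$$F_1\cD_B\cdot F_{p-1}\cM_B\subseteq J\cdot(G\circ\rho)^{-\alpha},$$
where $J$ is generated by $G\circ\rho$ and its first derivatives. It follows that $\sigma'=\chi\cdot\rho^*\sigma$ for some $\chi\in\cO_B(B^\circ)$ with $\chi-1\in J$. In particular, $\chi=1$ at the points of $B^\circ$ lying over the singular locus of $\dv(G)$.

The reduced divisor supporting $\dv(G\circ\rho)$ is $\dv(tg)$, and
$$\sigma'=\eta\otimes\chi\, t^{A-Mp+p}\,(tg)^{-p}\,(G\circ\rho)^{-\beta}.$$
The definition of Hodge ideals, together with (H3) and (H2), gives
$$\chi\, t^{A-Mp+p}\in I_p\big(\beta\dv(g)+M\beta B_0\big)\subseteq t^{\lceil M\beta\rceil-1}\cdot I_p\big(\beta\dv(g)\big).$$
Since $Mp+\lceil M\beta\rceil=\lceil M\alpha\rceil$, we may take $a=\chi t^e$.
\end{proof}

Note that $e\leq A-M\alpha+p+1$. In both applications we replace $t$ by a high power, which makes the term $p+1$ negligible.

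\section{The inequality between $\wa_0(f)$ and $\wa_0(f_w)$}\label{initial}

We use Saito's microlocal multiplier ideals $\wV^\lambda(G)$ of a nonconstant function $G$. These form a decreasing family of ideals indexed by $\lambda\in\Q$, compatible with smooth pull-back. We need the following facts.
\begin{enumerate}
\item[(V1)] If $G(P)=0$, then $\wV^\lambda(G)$ is trivial at $P$ if and only if $\lambda\leq\wa_P(G)$ \cite{Saito-V}.
\item[(V2)] If $\dv(G)$ is reduced and $\beta\in(0,1]$, then $I_p\big(\beta\dv(G)\big)+(G)=\wV^{p+\beta}(G)+(G)$ \cite[Theorem~A]{MP}.
\item[(V3)] If $G_1$ and $G_2$ are functions of disjoint sets of variables, both vanishing at the origin, then near the origin we have \cite[Theorem~2.2]{MSS}
$$\wV^\lambda(G_1+G_2)=\sum_{\lambda_1+\lambda_2=\lambda}\wV^{\lambda_1}(G_1)\cdot\wV^{\lambda_2}(G_2).$$
\item[(V4)] In one variable and for $\ell\geq2$, we have $t^j\in\wV^\lambda(t^\ell)$ if and only if $\ell\lambda\leq j+1+\lfloor j/(\ell-1)\rfloor$ (see \cite{Saito-V} and \cite{MSS}).
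\end{enumerate}

The next lemma measures how far from trivial the Hodge ideals of a high order perturbation have to be.

\begin{lem}\label{perturb}
Let $g_0\in\C[y_1,\ldots,y_n]$ be nonzero, with multiplicity at least $2$ at the origin, and put $\gamma=\wa_0(g_0)$. Let
$$g=g_0(y)+t^\ell h(y,t),$$
where $\ell\geq 2$ and $h$ is a polynomial. Assume that $g(0,t)=0$ and that $\dv(g)$ is reduced near the origin. If $\beta\in(0,1]\cap\Q$ and $a$ lies in the stalk of $I_p\big(\beta\dv(g)\big)$ at the origin, then
$$\ord_t a(0,t)\geq(\ell-1)(p+\beta-\gamma)-1.$$
\end{lem}

\begin{proof}
Put $\alpha=p+\beta$, and let $j$ be the smallest nonnegative integer that is at least $(\ell-1)(\alpha-\gamma)-1$. We add a variable $z$ and consider the irreducible polynomial $G=g_0(y)+t^\ell z$.

By (V4), every element of $\wV^\lambda(t^\ell)$ has order at least $(\ell-1)\lambda-1$. The same bound holds for the order along $t=0$ of every element of $\wV^\lambda(t^\ell z)$. Indeed, this order can be computed where $z\neq0$, and there $t^\ell z$ is \'etale locally the $\ell$th power of a coordinate.

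Now apply (V3) to $G$, and consider a summand with $\lambda_1+\lambda_2=\alpha$. If $\lambda_1>\gamma$, it lies in $(y_1,\ldots,y_n)$ by (V1). Otherwise $\lambda_2\geq\alpha-\gamma$, and it lies in $(t^j)$. By (V2), at the origin we have
$$I_p\big(\beta\dv(G)\big)\subseteq(y_1,\ldots,y_n,t^j,G).$$
The restriction of $G$ to the smooth hypersurface $z=h(y,t)$ is $g$. This hypersurface contains the origin, since $g(0,t)=0$ implies $h(0,t)=0$. By (H4), we get $a\in(y_1,\ldots,y_n,t^j,g)$. Setting $y=0$ shows that $t^j$ divides $a(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\alpha=\wa_0(f)$ and $\gamma=\wa_0(f_w)$. Both are finite, since $f$ and $f_w$ are singular at the origin. We have to show that
\begin{equation}\label{eq_goal}
|w|-N\alpha\geq b(\alpha-\gamma).
\end{equation}
For $k\geq1$, consider
$$\rho\colon\A^n\times\A^1\to\A^n\times\A^1,\quad\rho(y,t)=(t^{kw_1}y_1,\ldots,t^{kw_n}y_n,t).$$
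We view $f$ as a function on the target. Then
$$\rho^*(dx\wedge dt)=t^{k|w|}dy\wedge dt\quad\text{and}\quad f\circ\rho=t^{kN}g,\quad\text{where}\quad g=f_w(y)+t^{kb}h(y,t)$$
for a polynomial $h$. Semicontinuity for the family $g$ gives
\begin{equation}\label{eq_semicont}
\gamma\leq\alpha.
\end{equation}

Suppose first that $\alpha\leq1$, so that both exponents are log canonical thresholds, and take $k=1$. Let $v_0$ be a divisorial valuation computing $\lct_0(f_w)$, with center containing the origin, rescaled so that $v_0(f_w)=b$. Thus $A_{\A^n}(v_0)=b\gamma$. Extend it to $\C[y,t]$ by
$$v\Big(\sum_i c_i(y)t^i\Big)=\min_i\{v_0(c_i)+i\}.$$
Then $v(g)\geq b$, and the log discrepancy of $v$ on the target of $\rho$ is $b\gamma+1+|w|$. Its center there contains the origin, near which the divisor $\alpha\dv(f)+\dv(t)$ is log canonical. Therefore
$$b\gamma+1+|w|\geq\alpha(N+b)+1,$$
which is (\ref{eq_goal}).

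Suppose now that $\alpha>1$. Write $\alpha=p+\beta$, with $p\geq 1$ an integer and $\beta\in(0,1]$, and take $k\geq2$. Let $X_0$ be an affine neighborhood of the origin with $\wa(f\vert_{X_0})=\alpha$. We apply Proposition~\ref{key} with
$$U=X_0\times\A^1,\quad B=\rho^{-1}(U),\quad G=f,\quad A=k|w|,\quad M=kN.$$
The line $y=0$ lies in $B$ and maps into the singular locus of $\dv(G)$. We obtain $a\in I_p\big(\beta\dv(g)\big)$ such that
$$a(0,t)=t^e,\quad\text{with}\quad e\leq k(|w|-N\alpha)+p+1.$$
Lemma~\ref{perturb}, with $\ell=kb$, then gives
$$k(|w|-N\alpha)+p+1\geq(kb-1)(\alpha-\gamma)-1.$$
Dividing by $k$ and letting $k$ go to infinity, we get (\ref{eq_goal}).
\end{proof}

For the corollaries we need a known fact about cones, whose proof we include.

\begin{lem}\label{cone}
If $f$ is a nonzero form of degree $d\geq2$ defining $H\subset\P^{n-1}$, then $\wa_0(f)=\min\{\wa(H),n/d\}$.
\end{lem}

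\begin{proof}
Put $\gamma=\wa_0(f)$. The multiplicity bound gives $\gamma\leq n/d$. We also have $\gamma\leq\wa(H)$, since every punctured neighborhood of the origin maps smoothly onto $\P^{n-1}$. Suppose that $\gamma<\wa(H)$.

The minimal polynomial of $s$ on $(s+1)\cdot\big(\cD[s]f^s/\cD[s]f^{s+1}\big)$ is $b_f(s)/(s+1)$. The generalized eigenspace for $-\gamma$ is therefore nonzero and supported at the origin. It is generated over $\cD[s]$ by the component $u$ of $(s+1)f^s$. Choose a monomial $x^c$ such that $x^cu$ is nonzero and is killed by all the $x_i$. By Euler's formula,
$$0=\sum_i\partial_ix_i(x^cu)=(n+|c|+ds)\,x^cu.$$
Hence $\gamma=(n+|c|)/d\geq n/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
By (\ref{eq_goal}) and (\ref{eq_semicont}), we have
$$0\leq b\big(\wa_0(f)-\wa_0(f_w)\big)\leq|w|-N\wa_0(f).$$
In particular, $\wa_0(f_w)\leq\wa_0(f)\leq|w|/N$, and both implications in i) follow. Assertion ii) follows from i) and Lemma~\ref{cone}. For iii), choose $w\in\Z_{\geq0}^n$ whose minimum on the Newton polyhedron is attained precisely on $\tau$. Then $f_w=f_\tau$ and $N=t_0|w|>0$, so i) applies.
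\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
We can choose equations $f$ and $f'$ for $H$ and $H'$ whose ${\rm SL}_n$-orbit closures contain the same nonzero closed orbit. By the Hilbert--Mumford theorem, in the form \cite[Theorem~1.4]{Kempf}, a point $f_0$ of this orbit is the limit of $f$ under a one-parameter subgroup. In suitable coordinates, this subgroup has weights $c_1,\ldots,c_n$ with $\sum_ic_i=0$, all monomials of $f$ have nonnegative weight, and $f_0$ is the part of weight $0$.

Take $w_i=c_i+q$ with $q\gg0$. Then $f_w=f_0$, $|w|=nq$, and $N=dq$. Lemma~\ref{cone} gives $\wa_0(f)=n/d=|w|/N$, hence $\wa_0(f_0)=n/d$ by Corollary~\ref{corB}. Since $f_0$ lies in the orbit closure of $f'$, semicontinuity gives $\wa_0(f')\geq n/d$. We conclude by Lemma~\ref{cone}.
\end{proof}

\section{An upper bound for $\wa(f)$ via valuations}\label{valuations}

For a general valuation, we do not have a smooth affine model that contains both the divisor and a curve of singular points. We create such a curve by perturbing $f$. The hypothesis on $df$ in Theorem~\ref{thmD} allows us to do so without losing the required order of vanishing.

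\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $N$ be the minimum in the statement and put $\alpha=\wa(f)$. We may assume that $N>0$. If $\alpha\leq1$, then $\alpha=\lct(f)$ and the assertion is clear. We thus assume that $\alpha=p+\beta$, with $p\geq 1$ an integer and $\beta\in(0,1]$. Shrinking $X$ around the generic point of the center of $v$ does not decrease $\wa(f)$, so we may also assume that $X$ has a nowhere vanishing $n$-form $\omega_0$.

After rescaling, $v=\ord_E$ for a prime divisor $E$ on a smooth variety $Y$ with a birational morphism $\pi\colon Y\to X$. We replace $Y$ by a small affine neighborhood of a general point $Q\in E$, so that the following hold:
\begin{enumerate}
\item[a)] There are algebraic coordinates $y_1,\ldots,y_n$ on $Y$, centered at $Q$, with $E=\dv(y_1)$.
\item[b)] The form $\pi^*\omega_0$ is a unit times $y_1^{A_X(v)-1}dy_1\wedge\ldots\wedge dy_n$.
\item[c)] The $a_i$ are regular on $Y$. They vanish on $E$, since $v(a_i)>0$.
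\end{enumerate}

Fix $k\geq1$. The equations $y_1=t^k$ and $y_2=\ldots=y_n=0$ define a smooth curve in $Y\times\A^1$, on which $t$ is a coordinate. Let $C$ be a connected affine neighborhood of $o=(Q,0)$ in this curve, on which $t$ vanishes only at $o$. Let $\delta\colon C\to Y$ be the projection and put $\xi=\pi\circ\delta$. We define a regular function on $X\times C$ by
$$G(x,c)=f(x)-f\big(\xi(c)\big)-\sum_{i=1}^ra_i\big(\delta(c)\big)\cdot\Big(h_i(x)-h_i\big(\xi(c)\big)\Big).$$
We have $G(x,o)=f(x)$. By the restriction theorem for minimal exponents, there is an affine neighborhood $U$ of $(\pi(Q),o)$ with $\wa(G\vert_U)\geq\alpha$.

The function $G$ vanishes on the graph of $\xi$. For $c\neq o$, the morphism $\pi$ is \'etale at $\delta(c)$, so the relation $df=\sum_ia_idh_i$ shows that the differential of $G(-,c)$ vanishes at $\xi(c)$. These two facts imply that the graph of $\xi$ lies in the singular locus of $\dv(G)$.

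Consider now
$$B'=\{(y,s,c)\in Y\times{\mathbf G}_m\times C\mid y_1=s\cdot t(c)^k\},\qquad\rho(y,s,c)=(\pi(y),c).$$
This is smooth and affine, with coordinates $s,y_2,\ldots,y_n,t$, and $t$ defines the divisor $E\times{\mathbf G}_m$. The curve
$$\Gamma=\{(\delta(c),1,c)\mid c\in C\}\subseteq B'$$
maps onto the graph of $\xi$. Let $B$ be the connected component of $\rho^{-1}(U)$ that contains $(Q,1,o)$; it is affine.

By b), the form $\rho^*(\omega_0\wedge dt)$ is $t^{kA_X(v)}$ times a nowhere vanishing form. Every regular function $\varphi$ on $Y$ becomes divisible by $t^{kv(\varphi)}$, both on $B$ and after composing with $\delta$. Hence the order $M$ of $G\circ\rho$ along $t=0$ is at least $kN$.

Proposition~\ref{key} gives a regular function $a$ on $B$ that equals $t^e$ at the points of $\Gamma\cap B$ where $t\neq0$, with
$$e\leq kA_X(v)-kN\alpha+p+1.$$
Since $a$ is regular at the point $(Q,1,o)$ of $\Gamma$, where $t$ vanishes, we have $e\geq0$. Dividing by $k$ and letting $k$ go to infinity gives $A_X(v)\geq N\alpha$.
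\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
Write $v=\ord_E$, where $E$ is a prime divisor on the normalized blow-up $Y$ of $I$. Let $h_0,\ldots,h_r$ generate $I$, with $v(h_0)=v(I)>0$, and let $x_1,\ldots,x_q$ generate the $\C$-algebra $\cO_X(X)$. Since normalization is finite, $\C(E)$ is algebraic over the field generated by the restrictions of the $x_j$ and the $h_i/h_0$. Moreover, $dh_0/h_0$ has nonzero residue along $E$. By Nakayama's lemma, the stalk of $\Omega_Y^1(\log E)$ at the generic point of $E$ is generated by $dh_0/h_0$, the $d(h_i/h_0)$, and the $dx_j$. We can therefore write
$$\frac{df}{f}=\sum_{i=0}^rb_i\frac{dh_i}{h_0}+\sum_{j=1}^qc_j\,dx_j,\quad\text{with}\quad v(b_i)\geq0,\ v(c_j)\geq0.$$
Multiply this by $f$. The coefficients $b_if/h_0$ and $c_jf$ have positive value, since $v(f)>v(h_0)$. Their products with $h_i$ and $x_j$, respectively, have value at least $v(f)$. Theorem~\ref{thmD} now gives i).

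For ii), let $v=\ord_E$ be a Rees valuation of $J_f$ that computes $\lct(f,J_f^2)$. As in \cite{CM}, the ideal $J_f$ is generated by $f$ and its partial derivatives, so $v(f)>0$. The pull-back of $df$ vanishes along $E$ to order exactly $v(f)-1$, hence $v(J_f)<v(f)$. By i), we have
$$\wa(f)\leq\frac{A_X(v)}{v(f)}\leq\frac{A_X(v)}{v\big((f)+J_f^2\big)}=\lct(f,J_f^2).$$
The opposite inequality is (\ref{eq_CM}).
\end{proof}

\section{Two examples}\label{examples}

The first example shows that Theorem~\ref{thmA} is sharp, and computes the minimal exponent for a large class of tangent cones.

\begin{eg}
Let $d\geq2$ and $1\leq r\leq n$. For
$$f=x_1^d+\ldots+x_r^d+x_{r+1}^{d+b}+\ldots+x_n^{d+b},$$
we have $\wa_0(f_d)=r/d$ and $\wa_0(f)=\frac rd+\frac{n-r}{d+b}$, so equality holds in Theorem~\ref{thmA}.

Now let $f_d$ be \emph{any} nonzero form of degree $d$ in $n\geq 2$ variables whose cone does not have rational singularities, so that $\gamma=\wa_0(f_d)=\lct(f_d)$. We claim that for a general form $h$ of degree $d+b$,
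\begin{equation}\label{eq_eg}
\wa_0(f_d+h)=\frac{n+b\gamma}{d+b}.
\end{equation}
Theorem~\ref{thmA} gives the upper bound. For the lower bound, let $\fm$ be the ideal of the origin and put $\fa=(f_d)+\fm^{d+b}$. The blow-up $Y$ of the origin is a line bundle over $\P^{n-1}$, with zero section $E$. The strict transform $Z$ of the cone is the pull-back of the projective hypersurface defined by $f_d$. Hence $(Y,E+\gamma Z)$ is log canonical. Since $n\geq d\gamma$, every divisorial valuation $v$ satisfies
$$A_{\A^n}(v)\geq\gamma\, v(f_d)+(n-d\gamma)\,v(\fm)\geq\frac{n+b\gamma}{d+b}\,v(\fa).$$
By \cite[Proposition~2.1]{CM}, a general linear combination of generators of $\fa$ has minimal exponent at least $\lct(\fa)$. This proves (\ref{eq_eg}).

In particular, $\wa_0(f_d+h)=\lct(\fa)$, so the lower bound in \cite[Corollary~D]{MP} is attained on a log resolution of $\fa$. These minimal exponents are arbitrarily large when $n$ is large.
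\end{eg}

\begin{eg}
Let $f$ be the determinant of a generic $m\times m$ matrix, with $m\geq2$, so that $\wa_0(f)=2$. For every $h\in\fm^{m+b}$, Theorem~\ref{thmA} gives
$$\wa_0(f+h)\leq\frac{m^2+2b}{m+b}.$$
For $m\geq3$ this is smaller than the multiplicity bound, which equals $m$. Here the tangent cone has rational singularities and its singular locus has dimension $m^2-4$.

The order of vanishing $v$ along this singular locus is a Rees valuation of $J_f$, with $A_X(v)=4$, $v(f)=2$, and $v(J_f)=1$. It computes the threshold $\lct(f,J_f^2)=2$ found in \cite{CM}. The equality $\wa(f)=\lct(f,J_f^2)$, obtained there from the formula for the Bernstein--Sato polynomial of the determinant, is thus an instance of Corollary~\ref{corE}.
\end{eg}

\begin{thebibliography}{MSS20}

\bibitem[CD]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, arXiv:2111.04622.

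\bibitem[CDM]{CDM} Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.

\bibitem[ChM]{ChenM} Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem[ClM]{CM} R.~Cluckers and M.~Musta\c{t}\u{a}, \emph{An invariant detecting rational singularities via the log canonical threshold}, arXiv preprint, 2019.

\bibitem[Ke78]{Kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Ko97]{Kollar} J.~Koll\'ar, \emph{Singularities of pairs}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 1, 1997, 221--287.

\bibitem[MSS20]{MSS} L.~Maxim, M.~Saito, and J.~Sch\"urmann, \emph{Thom--Sebastiani theorems for filtered $\cD$-modules and for multiplier ideals}, Int. Math. Res. Not. (2020), 91--111.

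\bibitem[Mu]{Mustata} M.~Musta\c{t}\u{a}, \emph{On some invariants of hypersurface singularities}, arXiv:2603.15579.

\bibitem[MP19]{MPQ} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[MP20]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[Pa]{Park} S.~G.~Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem[Sa88]{Saito-MHP} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa90]{Saito-MHM} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sa91]{Saito-St} M.~Saito, \emph{On Steenbrink's conjecture}, Math. Ann. \textbf{289} (1991), 703--716.

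\bibitem[Sa93]{Saito-B} M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993), 51--74.

\bibitem[Sa16]{Saito-V} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\end{thebibliography}

\end{document}
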